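\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\prac}{\Pi^{\mathrm{AC}}_{c,n}}
\newcommand{\prsf}{\Pi^{\mathrm{SF}}_{c,n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Lower Bound for\\ Pseudo-Deterministic Counting in a Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized algorithm can approximate the length of a stream of at most $n$ items using $O(\log\log n)$ bits. Much more space is needed if the algorithm is \emph{pseudo-deterministic}, meaning that on each input it returns one fixed answer with high probability. Braverman, Krauthgamer, Krishnan and Sapir [ICALP 2023] proved a lower bound of $\Omega(\sqrt{\log n/\log\log n})$ bits, and Grossman, Gupta and Sellke [FOCS 2023] proved the tight bound $\Omega(\log n)$ by a structural analysis of Markov chains.

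We give a one-page, self-contained proof of the first theorem, in the stronger form $\Omega(\log n/\log\log n)$ and with no dependence on the approximation factor. It rests on a lemma about binary strings that start with zeros and end with ones: for every set of at least two shifts of such a string, some position splits the set into two parts, each an $\Omega(1/\log n)$ fraction of it. The lemma also solves the \emph{Shift Finding} problem with $O(\log^2 n)$ queries, answering a question of Braverman et al. A separate one-page argument, based on the same idea, recovers the tight $\Omega(\log n)$ bound.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and keeps only a small memory state. The first problem studied in this model was counting the items. Morris~\cite{Mor78} showed that randomization and approximation together reduce its space complexity from $\Theta(\log n)$ bits to $O(\log\log n)$. The estimate that Morris's counter returns, however, varies from run to run. Pseudo-determinism, introduced by Gat and Goldwasser~\cite{GG11} and brought to streaming by Goldwasser, Grossman, Mohanty and Woodruff~\cite{GGMW20}, forbids such variation.

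\begin{definition}
A streaming algorithm $A$ is \emph{pseudo-deterministic} (PD) if every stream $\sigma$ has a correct answer $F(\sigma)$ that $A$ outputs with probability at least $9/10$. The map $F$ is called the \emph{canonical function} of $A$.
\end{definition}

Goldwasser et al.\ asked whether a PD counter can be as small as Morris's. Two independent works~\cite{BKKS23,GGS23} showed that it cannot. This paper gives a more direct explanation of that fact.

\subsection{Main Result: Approximate Counting}

Following Braverman, Krauthgamer, Krishnan and Sapir~\cite{BKKS23}, we work with the promise problem $\prac$. The stream has at most $(c+1)n$ items, and the algorithm must tell lengths $\le n$ from lengths $>cn$. The main theorem of~\cite{BKKS23} states that PD algorithms for $\prac$ need $\Omega_c(\sqrt{\log n/\log\log n})$ bits. We prove the following strengthening, whose hidden constant is absolute.

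\begin{theorem}[Main Result]\label{thm:main}
For all $c,n>1$, a PD streaming algorithm for $\prac$ needs $\Omega(\log n/\log\log n)$ bits of space.
\end{theorem}

The same bound follows for PD algorithms that $c$-approximate the length, by comparing the estimate with $cn$.\footnote{Here an estimate of $l$ lies in $[l,cl]$. If it may lie in $[l/c,cl]$, compare it with $n$ and apply the theorem with parameters $c^2$ and $n/c$.}

The entire proof of Theorem~\ref{thm:main} consists of Lemma~\ref{lem:index}, Lemma~\ref{lem:balanced} and Section~\ref{sec:main}. Its only tool is the textbook bound for Augmented Index, which we prove in a few lines and apply twice. For comparison, the proof in~\cite{BKKS23} splits into two scenarios according to how often certain patterns occur in $F$. It treats one by binary search and bucketing and the other by random sampling, amplifies the algorithm in both, and optimizes the threshold between them. None of these steps is needed here.

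Grossman, Gupta and Sellke~\cite{GGS23} obtained the optimal bound, which is larger than ours by a $\log\log n$ factor. Their proof studies the return times of a Markov chain, extracts an approximately periodic mixture through a central limit theorem, and analyzes the mixture using prime factorizations and Fourier analysis. In Section~\ref{sec:tight} we reach the same bound using only basic properties of mutual information. That section is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Tight Bound]\label{thm:tight}
For all $c,n>1$, a PD streaming algorithm for $\prac$ needs $\Omega(\log n)$ bits of space.
\end{theorem}

\begin{table}[t]
\caption{Space lower bounds for PD approximate counting. An exact counter uses $O(\log n)$ bits for fixed $c$.}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Reference & Lower bound & Method\\
\hline
\cite{BKKS23} & $\Omega_c(\sqrt{\log n/\log\log n})$ & two Shift Finding procedures, amplification\\
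\cite{GGS23} & $\Omega(\log n)$ & periodic decomposition of Markov chains\\
Theorem~\ref{thm:main} & $\Omega(\log n/\log\log n)$ & Augmented Index, applied twice\\
Theorem~\ref{thm:tight} & $\Omega(\log n)$ & chain rule for mutual information\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Main Technique: Balanced Queries for Shift Finding}

The canonical function of a PD algorithm for $\prac$ is a binary string that starts with zeros, ends with ones, and is arbitrary in between. Braverman et al.\ posed the following problem about such strings.

\begin{definition}[Shift Finding~\cite{BKKS23}]
In problem $\prsf$ we are given a binary string $F$ with $F(t)=0$ for $t\le n$ and $F(t)=1$ for $t>cn$. We must determine a hidden integer $s^*\in[0,n]$ by querying values $F(s^*+x)$ for $x\in[0,cn]$.
\end{definition}

Our key lemma (Lemma~\ref{lem:balanced}) says that every set $S$ of at least two candidate shifts has a \emph{balanced query}, one for which each answer is consistent with an $\Omega(1/\log n)$ fraction of $S$. The reason is that, otherwise, a random element of $S$ would be harmless noise for $F$, and so would a sum of $m=\Theta(\log n)$ such elements. From a sum of $m$ elements one could then read off a bit about each summand, treating the others as noise. But the sum is an integer of only about $\log n$ bits.

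\subsubsection{Connection to PD Counting}

As observed in~\cite{BKKS23}, the memory state of a PD counter after $s$ items gives noisy access to $x\mapsto F(s+x)$, because one can insert $x$ more items. Repeated balanced queries produce a complete binary decision tree of depth $\Omega(\log n/\log\log n)$ in which every leaf is reached by some shift. The state must then carry a constant amount of information per level.

\subsubsection{An Algorithm for Shift Finding}

Braverman et al.\ solved $\prsf$ with $O(\sqrt{cn})$ queries, reported an improvement to $O((cn)^{1/3}\log n)$, and asked whether polylogarithmically many queries suffice. Balanced queries immediately give a positive answer (Section~\ref{sec:alg}).

\begin{theorem}[Shift Finding Algorithm]\label{thm:alg}
Problem $\prsf$ can be solved deterministically with $O(\log^2 n)$ queries.
\end{theorem}

\subsection{Related Work}

\paragraph*{Pseudo-deterministic counting}
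The closest work is~\cite{BKKS23}. From it we take the formulation in terms of shifts, the use of a memory state as an oracle, and the observation that $F$ differs from each of its shifts. Examining the algorithm at a random time, as we do in Section~\ref{sec:tight}, is also a feature of~\cite{GGS23}, where it serves to expose recurrent behavior.

\paragraph*{Mistake trees and communication}
The tree in Section~\ref{sec:main} is a mistake tree in the sense of Littlestone~\cite{Lit88}, and the algorithm in Section~\ref{sec:alg} is the usual greedy halving strategy. The reduction from Augmented Index~\cite{MNSW98,BJKK04} to a mistake tree is due to Feldman and Xiao~\cite{FX15}, who credit Zhang for a quantum counterpart. Our contribution is to show that the shifts of $F$ always admit a deep tree.

\paragraph*{Good sets and random walks}
Sets with no balanced query are the \emph{$\eps$-good} sets of Malliaris and Shelah~\cite{MS14}, who relate them to trees by repeated splitting. Terry and Wolf~\cite{TW19} study them for the translates of a set in a group. The counting step in Lemma~\ref{lem:balanced} is a form of a principle familiar from Kaimanovich and Vershik~\cite{KV83}: a random walk whose entropy grows slowly is nearly invariant under its own steps.

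\section{Preliminaries}

Logarithms are in base $2$, $h$ is the binary entropy function, and $[a,b]$ denotes a set of integers. The bounds are asymptotic in $n$ and uniform in $c$, so we assume that $n\ge32$ is an integer.\footnote{Otherwise replace $n$ by $\lfloor n\rfloor$ and $c$ by $cn/\lfloor n\rfloor$.}

\begin{definition}[Approximate counting]
An input to $\prac$ is a stream of $t\le(c+1)n$ identical items. The required output is $0$ when $t\le n$ and $1$ when $t>cn$. Both outputs are correct for the remaining lengths.
\end{definition}

An algorithm with $b$ bits of space has at most $2^b$ memory states. As usual, it has no free clock: it applies the same randomized update rule to every item. Besides fresh coins, it may use a read-only random string that is not charged to its space.

Call a function $G:\Z\to\{0,1\}$ a \emph{ramp} if it is $0$ on all sufficiently negative integers and $1$ on all sufficiently large ones. A ramp is not periodic, so
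\begin{equation}\label{eq:aperiodic}
\text{for all integers $a\ne a'$ there is an $x$ with } G(x+a)\neq G(x+a').
\end{equation}

Let $A$ be a PD algorithm for $\prac$ with $b$ bits of space. Extend its canonical function $F$ to a ramp by setting $F(t)=0$ for all $t\le n$ and $F(t)=1$ for all $t>cn$. Fix $x\in\Z$. Given the random string and the state of $A$ after an unknown number $t\in[0,n]$ of items,
\begin{equation}\label{eq:oracle}
\text{one can guess $F(t+x)$ with error probability at most $1/10$.}
\end{equation}
Indeed, answer $0$ if $x\le0$ and $1$ if $x>cn$. Otherwise insert $x$ more items and report the output of $A$, noting that $t+x\le(c+1)n$.

In the \emph{Augmented Index} problem of length $d$, Alice holds $z\in\{0,1\}^d$ and sends one message to Bob. Bob holds $i\in[1,d]$ and $z_{<i}=z_1\cdots z_{i-1}$. For every $z$ and $i$, he must output $z_i$ with probability at least $9/10$. The following bound is standard.

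\begin{lemma}\label{lem:index}
A protocol for Augmented Index of length $d$, even with shared randomness, needs at least $2^{d/2}$ possible messages.
\end{lemma}

\begin{proof}
Let $z$ be uniform, let $\rho$ consist of all the coins, and let $M$ be the message. Let $Y_i$ indicate that Bob errs on input $(i,z_{<i})$. Given $\rho$, the values $M,Y_1,\dots,Y_d$ determine $z$, one bit after another. Hence
\[
d=H(z\mid\rho)\le H(M)+\sum_{i} H(Y_i)\le H(M)+d\cdot h(1/10)\le H(M)+d/2. \qedhere
\]
\end{proof}

\section{Balanced Queries via Augmented Index}

Set $m=\lceil4\log n\rceil$. Since $n\ge32$, we have $m<n$, and so $mn+1<n^2\le2^{m/2}$.

\begin{lemma}[Balanced Query]\label{lem:balanced}
Let $F$ be a ramp and let $S\subseteq[0,n]$ with $|S|\ge2$. Then there is an $x\in\Z$ such that both sets $\{s\in S:F(x+s)=0\}$ and $\{s\in S:F(x+s)=1\}$ have size at least $|S|/(20m)$.
\end{lemma}

\begin{proof}
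Suppose not. Then for independent uniform $s,s'\in S$ and every $x\in\Z$,
\[
\Pr[F(x+s)\ne F(x+s')]\le\frac1{10m}.
\]
Let $W$ and $W'$ be independent sums, each of $m-1$ independent uniform elements of $S$. Turning $W$ into $W'$ one summand at a time shows that $\Pr[F(x+W)\ne F(x+W')]\le1/10$. By averaging over $W'$, for every $x$ there is a bit $G(x)$ with
\begin{equation}\label{eq:noise}
\Pr[F(x+W)\ne G(x)]\le1/10 .
\end{equation}
Since $F$ is a ramp and $W$ is bounded, $G$ is a ramp.

We use this to solve Augmented Index of length $m$. The players share $m$ independent, uniformly random ordered pairs $(a_j^0,a_j^1)$ of distinct elements of $S$. Alice sends the integer $t=\sum_j a_j^{z_j}$. Looking only at the $i$-th pair, Bob uses \eqref{eq:aperiodic} to choose $x$ with $G(x+a_i^0)\ne G(x+a_i^1)$. He outputs the bit $\beta$ for which $G(x+a_i^\beta)=F(x+t)$.

Conditioned on the $i$-th pair, $t-a_i^{z_i}$ is distributed as $W$. So \eqref{eq:noise}, applied at $x+a_i^{z_i}$, shows that Bob outputs $z_i$ with probability at least $9/10$. But $t$ takes at most $mn+1<2^{m/2}$ values, contradicting Lemma~\ref{lem:index}.
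\end{proof}

\section{Lower Bound for PD Approximate Counting}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lfloor\log n/\log(20m)\rfloor$. Starting from $S_\emptyset=[0,n]$, we define a set $S_w$ of size at least $n/(20m)^{|w|}$ for each binary string $w$ of length at most $d$. If $|w|<d$ then $|S_w|\ge20m\ge2$, so Lemma~\ref{lem:balanced} gives a query $x_w$ for $S_w$, and we put
\[
S_{w\beta}=\{s\in S_w:F(x_w+s)=\beta\}\qquad\text{for }\beta\in\{0,1\}.
\]
For each $z\in\{0,1\}^d$ the set $S_z$ is nonempty, so we can fix $s_z\in S_z$. By construction, $F(s_z+x_{z_{<i}})=z_i$ for all $i$.

This solves Augmented Index of length $d$. Alice feeds $s_z$ items to $A$ and sends its state. Bob knows $x_{z_{<i}}$, so by \eqref{eq:oracle} he obtains $z_i$ with probability at least $9/10$. Lemma~\ref{lem:index} yields $b\ge d/2=\Omega(\log n/\log\log n)$.
\end{proof}

\section{Shift Finding Algorithm}\label{sec:alg}

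\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Maintain the set $S\subseteq[0,n]$ of shifts that agree with all answers so far. While $|S|\ge2$, ask the query $x$ given by Lemma~\ref{lem:balanced}. It lies in $[1,cn]$, because all shifts agree on every other $x$. Each answer removes at least a $1/(20m)$ fraction of $S$, so only $s^*$ remains after $O(m\log n)=O(\log^2n)$ queries.
\end{proof}

\section{Tight Lower Bound for PD Approximate Counting}\label{sec:tight}

We now prove Theorem~\ref{thm:tight}. The $\log\log n$ factor was lost because splits can be lopsided. But a set with only lopsided splits is nearly harmless as noise, so we can add it to the stream length and keep whatever information the state holds about it. We do this for as long as it pays, and only then start splitting. We use the chain rule, the data-processing inequality and Pinsker's inequality~\cite{CT06}.

Let $L=\lfloor\sqrt n\rfloor$ and $K=10b$, where we may assume $b\ge1$. Let $X_t$ consist of the read-only random string and the state of $A$ after $t$ items. All random lengths below are independent of the coins of $A$, so $I(T;X_T)\le b$ for each such length $T$.

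Given a random length $T\in[L,n]$ and a ramp $G$, define for every nonempty $S\subseteq[0,L]$
\[
J(S)=I(s;X_{T-s}),\qquad \eps(S)=\max_{x\in\Z}\ \min_{\beta\in\{0,1\}}\Pr[G(x-s)=\beta],
\]
where $s$ is uniform in $S$ and independent of everything else. Note that $J(S)\le b$. If $|S|=1$ then $J(S)=0$, and if $|S|\ge2$ then $\eps(S)\ge1/(L+1)$ by \eqref{eq:aperiodic}.

\subsection{Adding Noise}

\begin{lemma}\label{lem:noise}
There are a random length $T\in[L,n]$ and a ramp $G$ such that $\Pr[F(T+x)\ne G(x)]\le1/10$ for all $x\in\Z$, and $J(S)\le K\eps(S)$ for all nonempty $S\subseteq[0,L]$.
\end{lemma}

\begin{proof}
Start with $T=n$, $G(x)=F(n+x)$ and $\delta=0$. We maintain three invariants:
\begin{enumerate}
\item[(i)] $\Pr[F(T+x)\ne G(x)]\le\delta$ for all $x$;
\item[(ii)] $n-L(L+1)\delta\le T\le n$ always;
\item[(iii)] $I(T;X_T)\ge K\delta$.
\end{enumerate}
By (iii) we have $\delta\le1/10$, and then (ii) gives $T\ge L$.

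Suppose some $S$ has $J(S)>K\eps(S)$, so that $|S|\ge2$. Replace $T$ by $T-s$, replace $G(x)$ by a most likely value of $G(x-s)$, and increase $\delta$ by $\eps(S)$. The new $G$ is a ramp. Invariant (i) persists by a union bound, and (ii) persists because $s\le L\le L(L+1)\eps(S)$. For (iii), in terms of the old $T$,
\[
I(T-s;X_{T-s})=I(T,s;X_{T-s})=J(S)+I(T;X_{T-s}\mid s)\ge K\eps(S)+I(T;X_T).
\]
The first equality holds because $X_{T-s}$ depends on $(T,s)$ only through $T-s$. The inequality uses data processing: for each fixed $s$, inserting $s$ more items turns $X_{T-s}$ into $X_T$.

Each step increases $\delta$ by at least $1/(L+1)$, so the process stops, and the final $T$ and $G$ are as required.
\end{proof}

\subsection{Splitting}

Fix $T$ and $G$ from Lemma~\ref{lem:noise}.

\begin{lemma}\label{lem:split}
Every nonempty $S\subseteq[0,L]$ satisfies $\log|S|\le12\sqrt{K\cdot J(S)}$.
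\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. Let $|S|\ge2$, write $J=J(S)$ and $\eps=\eps(S)\in(0,1/2]$, and let $x$ attain $\eps$. The bit $B=G(x-s)$ splits $S$ into nonempty sets $S_0$ and $S_1$.

Let $Y$ be the guess of $F(T-s+x)$ that \eqref{eq:oracle} produces from $X_{T-s}$. For each fixed $s$, we have $Y=B$ except with probability $1/10+1/10$. Thus $p_\beta=\Pr[Y=1\mid B=\beta]$ satisfies $p_1-p_0\ge3/5$. By data processing and Pinsker's inequality,
\[
I(B;X_{T-s})\ge I(B;Y)\ge\tfrac{2}{\ln2}\operatorname{Var}(p_B)=\tfrac2{\ln2}\,\eps(1-\eps)(p_1-p_0)^2\ge\eps/2 .
\]
Put $\bar J=\E[J(S_B)]$. The chain rule gives $J-\bar J=I(B;X_{T-s})\ge\eps/2$. Since $J\le K\eps$,
\[
\sqrt J-\sqrt{\bar J}\ \ge\ \frac{J-\bar J}{2\sqrt J}\ \ge\ \frac{\sqrt\eps}{4\sqrt K}.
\]
Concavity of the logarithm gives $h(\eps)\le2\log(\sqrt\eps+\sqrt{1-\eps})\le\log(1+2\sqrt\eps)\le3\sqrt\eps$. By the induction hypothesis and concavity of the square root,
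\[
\log|S|=h(\eps)+\E[\log|S_B|]\le3\sqrt\eps+12\sqrt{K\bar J}\le12\sqrt{KJ}. \qedhere
\]
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:tight}}

Apply Lemma~\ref{lem:split} to $S=[0,L]$. It gives $\frac12\log n\le\log(L+1)\le12\sqrt{10b\cdot b}\le38b$, and therefore $b\ge(\log n)/76$. \qed

\begin{thebibliography}{GGMW20}

\bibitem[BJKK04]{BJKK04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Krauthgamer and R.~Kumar.
The sketching complexity of pattern matching. In \emph{APPROX-RANDOM}, 2004.

\bibitem[BKKS23]{BKKS23}
V.~Braverman, R.~Krauthgamer, A.~Krishnan and S.~Sapir.
Lower bounds for pseudo-deterministic counting in a stream. In \emph{ICALP}, 2023. arXiv:2303.16287.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[FX15]{FX15}
V.~Feldman and D.~Xiao.
Sample complexity bounds on differentially private learning via communication complexity. \emph{SIAM J. Comput.}, 44(6), 2015. arXiv:1402.6278.

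\bibitem[GG11]{GG11}
E.~Gat and S.~Goldwasser.
Probabilistic search algorithms with unique answers and their cryptographic applications. \emph{ECCC}, TR11-136, 2011.

\bibitem[GGMW20]{GGMW20}
S.~Goldwasser, O.~Grossman, S.~Mohanty and D.~P. Woodruff.
Pseudo-deterministic streaming. In \emph{ITCS}, pages 79:1--79:25, 2020.

\bibitem[GGS23]{GGS23}
O.~Grossman, M.~Gupta and M.~Sellke.
Tight space lower bound for pseudo-deterministic approximate counting. In \emph{FOCS}, pages 1496--1504, 2023. arXiv:2304.01438.

\bibitem[KV83]{KV83}
V.~A. Kaimanovich and A.~M. Vershik.
Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.}, 11(3), 1983.

\bibitem[Lit88]{Lit88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. \emph{Machine Learning}, 2(4), 1988.

\bibitem[MNSW98]{MNSW98}
P.~B. Miltersen, N.~Nisan, S.~Safra and A.~Wigderson.
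On data structures and asymmetric communication complexity. \emph{J. Comput. Syst. Sci.}, 57(1), 1998.

\bibitem[Mor78]{Mor78}
R.~Morris.
Counting large numbers of events in small registers. \emph{Commun. ACM}, 21(10), 1978.

\bibitem[MS14]{MS14}
M.~Malliaris and S.~Shelah.
Regularity lemmas for stable graphs. \emph{Trans. Amer. Math. Soc.}, 366(3), 2014.

\bibitem[TW19]{TW19}
C.~Terry and J.~Wolf.
Stable arithmetic regularity in the finite field model. \emph{Bull. Lond. Math. Soc.}, 51(1), 2019. arXiv:1710.02021.

\end{thebibliography}
\end{document}
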